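\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\TPM}{{\rm TPM}}
\newcommand{\EPM}{{\rm EPM}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Heat-exchange fluctuation theorem for a prethermalizing quantum system of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat that $N$ qubits, prepared with thermal populations and local coherence, exchange with a spatially correlated bath. In the End-Point Measurement (EPM) scheme the exchange fluctuation theorem acquires a correction, which for this model has so far been examined for two qubits. We obtain it in closed form on the prethermal plateau for every $N$. We then determine it up to $O(\ln N)$ for strong but imperfect bath correlations, including exponentially rare outcomes. For qubits purer than the thermal state, this estimate holds uniformly until full thermalization. Over an extensive range of energies the theorem recovers its classical form, with the bath temperature replaced by an explicit one set by the initial coherence. In contrast to the two-qubit trend, coherence increases the plateau entropy production of a large system, which also becomes non-analytic at a critical coherence.
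\end{abstract}

\maketitle

\section{Introduction}

Experiments can now couple ensembles of quantum emitters to a shared environment. This raises the question of which quantum features of heat exchange survive when the ensemble is large.

Fluctuation theorems are a natural way to pose this question, as they constrain rare events along with averages. The exchange fluctuation theorem (XFT)~\cite{JW} fixes the odds of a heat transfer against its reverse in terms of two temperatures. Its usual quantum version relies on the Two-Point Measurement (TPM) scheme~\cite{Esposito}, whose first measurement removes coherence. Alternatives include quasiprobabilities~\cite{Levy}, Bayesian networks~\cite{Micadei} and the End-Point Measurement (EPM) scheme~\cite{Gherardini,Hernandez}. General EPM relations that separate the contributions of athermality, coherence and entanglement were derived in Ref.~\cite{Mondkar}. Their correction terms are written through the output of the channel, which must still be determined for any given many-body system.

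Prethermalizing systems remember their preparation for a long time and are thus well suited to the study of such corrections. Artini, Paternostro and Lorenzo~\cite{Artini} considered two qubits in the correlated bath of Ref.~\cite{Saha}. They isolated the correction to the XFT and found numerically that coherence lowers the EPM entropy production. For larger ensembles and a perfectly correlated bath, the steady states and their mean energy and entropy are known~\cite{Latune,Yadin}. The large-$N$ dynamics of collective decay, including local losses, was studied at zero temperature in Ref.~\cite{Malz}. A fluctuation theorem needs more than these results provide, namely the \emph{relative} size of exponentially small probabilities at finite temperature, in the presence of the symmetry breaking that makes the plateau metastable.

Here we obtain such control and use it to derive the EPM fluctuation theorem at arbitrary size. The admissible symmetry breaking does not shrink with $N$. For qubits initially colder than the bath, as in the fluctuation analysis of Ref.~\cite{Artini}, the result covers the plateau, its decay and the thermal regime. All results are analytical.

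Sec.~\ref{sec:model} introduces the model and its prethermal state, and Sec.~\ref{sec:energy} compares the mean energy exchange in the two schemes. Sec.~\ref{sec:FT} contains the fluctuation theorems and their consequences for entropy production. Sec.~\ref{sec:concl} summarizes our findings, and the Appendix proves the main estimate.

\section{A many-qubit model of prethermalization}
\label{sec:model}

We consider $N\ge2$ qubits with Hamiltonian $H=J_z=\sum_j\sigma_z^j/2$, in units $\hbar=\omega_0=1$. With $J_\pm=\sum_j\sigma_\pm^j$ and $\calD[O]\rho=O\rho O^\dagger-\{O^\dagger O,\rho\}/2$, the master equation of Ref.~\cite{Saha} reads
\begin{equation}
\dot\rho=(\alpha\calL_c+\epsilon\calL_l)\rho,\qquad
\calL_c=a\calD[J_+]+b\calD[J_-],\qquad
\calL_l=\sum_j\left(a\calD[\sigma_+^j]+b\calD[\sigma_-^j]\right).
\label{eq:QME}
\end{equation}
Here $\alpha$ is the spatial correlation of the bath, $\epsilon=1-\alpha$, and $b/a=e^\beta$ with $0<\beta<\infty$. The rates of Ref.~\cite{Artini} are $A=a/2$ and $B=b/2$. We write
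\begin{equation}
\gamma=a+b,\qquad Z_x=2\cosh\frac x2,\qquad m(x)=\tanh\frac x2,\qquad
\tau_x=\frac{e^{-x\sigma_z/2}}{Z_x},\qquad \chi_J(x)=\sum_{M=-J}^Je^{-xM}.
\end{equation}
The qubits start with thermal populations at inverse temperature $\beta_S>0$ and with coherence $r$,
\begin{equation}
\rho_0=(\tau_{\beta_S}+r\sigma_x)^{\otimes N},\qquad 0\le r<1/Z_{\beta_S}.
\label{eq:init}
\end{equation}
Setting $m_S=m(\beta_S)$ and $m_B=m(\beta)$, each qubit is a rotated copy of $\tau_{\beta_*}$, where
\begin{equation}
m_*:=m(\beta_*)=\sqrt{m_S^2+4r^2}.
\label{eq:bstar}
\end{equation}
Thus $\beta_*$ grows from $\beta_S$ to infinity as $r$ spans its range.

Let $\Pi_{JM}$ project on total spin $J$ and energy $M$. Its rank is $d_J=D_J-D_{J+1}$, where $D_M=\binom{N}{N/2+M}$ is the degeneracy of the energy $M$. Eq.~\eqref{eq:QME} is invariant under permutations and under rotations about $z$. Averaging $\rho_t$ over these rotations leaves the energy populations unchanged and, by Schur--Weyl duality, gives a state $\sum_{J,M}P_t(J,M)\Pi_{JM}/d_J$.

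The weights $P_t$ obey a classical master equation~\cite{Chase,Shammah}, to which a jump operator $O$ contributes the rate ${\rm Tr}[\Pi_{J'M'}O\Pi_{JM}O^\dagger]/d_J$. The trace is unchanged if we swap the projectors and replace $O$ by $O^\dagger$. Both the collective and the local jumps therefore satisfy detailed balance with respect to $\pi(J,M)=d_Je^{-\beta M}/Z_\beta^N$. It follows that
\begin{equation}
h_t:=P_t/\pi=e^{tL}h_0,\qquad L=\alpha L_c+\epsilon L_l,
\label{eq:h}
\end{equation}
where $L_c$ and $L_l$ are the classical generators acting on functions of $(J,M)$.

The prethermal plateau is the limit $t\to\infty$, $\epsilon t\to0$ at fixed $N$. Collective jumps conserve $J$ and bring each sector to the distribution $\mu_J(M)=e^{-\beta M}/\chi_J(\beta)$~\cite{Latune}. The weight of a sector is invariant under rotations, so it depends only on the single-qubit spectrum~\cite{Keyl} and equals $d_J\chi_J(\beta_*)/Z_{\beta_*}^N$. The plateau is thus the generalized Gibbs ensemble $\pi\bar h$, with
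\begin{equation}
\bar h(J)=\sum_M\mu_J(M)h_0(J,M)=\left(\frac{Z_\beta}{Z_{\beta_*}}\right)^N\frac{\chi_J(\beta_*)}{\chi_J(\beta)}.
\label{eq:GGE}
\end{equation}

\section{Energy exchange on the prethermal plateau}
\label{sec:energy}

Let $i,f$ label computational basis states, and let $\Delta E_{if}=E_f-E_i$ be the heat absorbed by the qubits. With $p_i=\langle i|\rho_0|i\rangle$, $q_f=\langle f|\rho_t|f\rangle$, and $\Phi_t$ the channel generated by Eq.~\eqref{eq:QME}, the two schemes assign the probabilities
\begin{equation}
p^\TPM_{if}=p_i\,\langle f|\Phi_t[|i\rangle\langle i|]|f\rangle,\qquad p^\EPM_{if}=p_iq_f .
\end{equation}

The mean energy of sector $J$ at inverse temperature $x$ is~\cite{Latune}
\begin{equation}
e_J(x)=-J+\bar n(x)-(2J+1)\,\bar n\big((2J+1)x\big),\qquad \bar n(x)=(e^x-1)^{-1}.
\end{equation}
Both $e_J$ and $\bar n-e_J$ are non-increasing in $x$. Hence $e_J(\beta)-e_J(\beta_*)$ lies between $0$ and $\bar n(\beta)-\bar n(\beta_*)$. Averaging $e_J(\beta_*)$ over the sector weights gives the energy $-Nm_*/2$ of $\tau_{\beta_*}^{\otimes N}$. On the plateau we therefore have
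\begin{equation}
\langle\Delta E\rangle_\EPM=-\frac N2(m_*-m_S)+\xi\,[\bar n(\beta)-\bar n(\beta_*)],\qquad 0\le\xi\le1 .
\label{eq:mean}
\end{equation}
The TPM value is obtained by setting $r=0$. It stays bounded as $N$ grows, in line with the saturation found in Ref.~\cite{Latune}. The two schemes thus differ by $N(m_*-m_S)/2+O(1)$, whose leading term is the ergotropy~\cite{Allahverdyan} of $\rho_0$.

\section{Fluctuations and entropy production}
\label{sec:FT}
\subsection{The exchange fluctuation theorem at arbitrary size}

In the TPM scheme the first measurement turns $\rho_0$ into $\tau_{\beta_S}^{\otimes N}$. Detailed balance then gives the standard relation $\ln[p(Q)/p(-Q)]=(\beta_S-\beta)Q$ for the heat $Q$ at all times~\cite{JW,Ramezani}. For the EPM scheme we adopt the definition of Ref.~\cite{Artini},
\begin{equation}
\Sigma^\EPM_{if}:=\ln\frac{p_iq_f}{p_fq_i}=(\beta_S-\beta)\Delta E_{if}+\Gamma_{if}.
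\label{eq:Sigma}
\end{equation}
Permutation invariance gives $q_f=\sum_JP_t(J,E_f)/D_{E_f}$, so the correction is
\begin{equation}
\Gamma_{if}=\ln\frac{G_t(E_f)}{G_t(E_i)},\qquad
G_t(M)=\frac1{D_M}\sum_{J\ge|M|}d_J\,h_t(J,M).
\label{eq:G}
\end{equation}

\emph{Result 1. On the plateau, for every $N\ge2$, Eq.~\eqref{eq:G} holds with $h_t$ replaced by $\bar h$ of Eq.~\eqref{eq:GGE}, and}
\begin{equation}
\Gamma_{if}=\vartheta_{if}\,(\beta_*-\beta)\,(|E_f|-|E_i|)\qquad\text{with }0<\vartheta_{if}<1 .
\label{eq:R1}
\end{equation}
\emph{In particular, $\Gamma_{if}$ vanishes for all outcomes if and only if $4r^2=m_B^2-m_S^2$.}

To prove this, put $\theta=\beta_*-\beta$ and suppose first that $\theta>0$. Since $\chi_J(x)=\sinh[(J+\frac12)x]/\sinh(x/2)$ and the derivative of $y\coth y$ lies in $(0,1)$ for $y>0$, we have $0<\partial_x\ln(\chi_{J+1}/\chi_J)<1$. Integration from $\beta$ to $\beta_*$ gives $1<\bar h(J+1)/\bar h(J)<e^\theta$.

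For $k\ge0$, $G(k)$ is the mean of $\bar h$ under the weights $d_J$ conditioned on $J\ge k$, so $G(k+1)>G(k)$. Binomial coefficients are log-concave, so $D_{l+1}/D_{k+1}\le D_l/D_k$ for $l\ge k$. This says that $J-1$ given $J\ge k+1$ is stochastically smaller than $J$ given $J\ge k$. Therefore
\begin{equation}
G(k+1)<e^\theta\,\mathbb E[\bar h(J-1)\,|\,J\ge k+1]\le e^\theta G(k).
\end{equation}
Summing the increments of $\ln G$ gives Eq.~\eqref{eq:R1}. For $\theta<0$ the inequalities for $\bar h$ and $G$ are reversed, and for $\theta=0$ we have $\bar h=1$.

For qubits hotter than the bath, one nonzero value of the coherence thus restores the standard XFT, and this value is the same for all $N$. For two qubits the correction reduces to
\begin{equation}
\Gamma_{if}=(|E_f|-|E_i|)\ln\frac{1+2\cosh\beta_*}{1+\cosh\beta+\cosh\beta_*}.
\end{equation}

Result 1 neglects local jumps. At fixed $\epsilon>0$ their number grows as $\epsilon\gamma Nt$, so they cannot be neglected in a large system. Our main result is that their effect amounts to a drift of $\beta_*$. Define $\beta_t$, $\theta_t$ and $\phi_t$ by
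\begin{equation}
m_t:=m(\beta_t)=m_B+(m_*-m_B)e^{-\epsilon\gamma t},\qquad
\theta_t=\beta_t-\beta,\qquad
\phi_t(J)=\left(\frac{Z_\beta}{Z_{\beta_t}}\right)^Ne^{\theta_tJ}.
\label{eq:drift}
\end{equation}
Let $S(x)$ be the Shannon entropy of the probabilities $(1\pm x)/2$, and set, for $0\le x\le1$,
\begin{equation}
g_\theta(x)=\begin{cases}\theta x/2,& x\ge m(\theta),\\ \ln Z_\theta-S(x),& x<m(\theta).\end{cases}
\end{equation}

\emph{Result 2. Fix $a,b,\beta_S,r$ and $\eta\in(0,1)$. There are positive constants $\epsilon_0,t_0,s_0,C$, depending only on these parameters, with the following property. Let $N\ge2$, $0\le\epsilon\le\epsilon_0$ and $t\ge t_0$, and assume that}
\begin{equation}
\text{(a)}\ \ \epsilon t\le s_0\qquad\text{or}\qquad\text{(b)}\ \ \beta_*>\beta .
\end{equation}
\emph{Then}
\begin{equation}
N^{-C}\phi_t(J)\le h_t(J,M)\le N^C\phi_t(J)\qquad\text{whenever }2J\ge\eta N.
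\label{eq:main}
\end{equation}
\emph{If $\eta$ is small enough, the remaining sectors have total probability at most $Ce^{-N/C}$. For all outcomes with $x_{i,f}:=2|E_{i,f}|/N\ge\eta$,}
\begin{equation}
\Sigma^\EPM_{if}=(\beta_S-\beta)\Delta E_{if}+N\left[g_{\theta_t}(x_f)-g_{\theta_t}(x_i)\right]+O(\ln N),
\label{eq:XFT}
\end{equation}
\emph{uniformly in $t$, $\epsilon$ and the outcomes.}

Eq.~\eqref{eq:main} and the bound on the remaining sectors are proved in the Appendix. To deduce Eq.~\eqref{eq:XFT}, note that $D_J/(N+1)\le d_J\le D_J$ and $\ln D_J=NS(2J/N)+O(\ln N)$. The sum in Eq.~\eqref{eq:G} has at most $N$ terms. With $x=2|M|/N$ we thus get
\begin{equation}
\ln G_t(M)=N\ln\frac{Z_\beta}{Z_{\beta_t}}+N\max_{x\le y\le1}\left[S(y)-S(x)+\frac{\theta_ty}2\right]+O(\ln N).
\end{equation}
The concave function $S(y)+\theta y/2$ peaks at $y=m(\theta)$ with value $\ln Z_\theta$. The maximum above is therefore $g_{\theta_t}(x)$, as claimed.

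When both energies lie below $-\frac N2\max\{\eta,m(\theta_t)\}$, Eq.~\eqref{eq:XFT} becomes
\begin{equation}
\Sigma^\EPM_{if}=(\beta_S-\beta_t)\,\Delta E_{if}+O(\ln N).
\label{eq:eff}
\end{equation}
This is the classical form of the XFT with $\beta$ replaced by $\beta_t$. On the plateau $\beta_t=\beta_*$, so the slope is fixed by the preparation alone and does not involve the bath temperature. The plateau decays at the rate $\epsilon\gamma$, which is independent of $N$. Condition (b) holds for every $r$ when $\beta_S>\beta$, as in Ref.~\cite{Artini}.

\subsubsection*{Dependence on the measurement}

Ref.~\cite{Artini} pointed out that the degeneracy of $H$ leaves a choice of measurement. One may also run the TPM scheme with the projectors on whole energy eigenspaces. This preserves the coherences between degenerate levels, which are known to affect heat flow~\cite{Latune2}. By the rotational invariance of Eq.~\eqref{eq:QME}, it also reproduces both undisturbed energy marginals. Its heat distribution $p(Q)$ obeys the standard XFT at $r=0$, and coherence always breaks this relation in the same direction.

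\emph{Result 3. On the plateau, for every $N\ge2$, $r>0$ and integer $0<Q<N$,}
\begin{equation}
\ln\frac{p(Q)}{p(-Q)}<(\beta_S-\beta)Q .
\end{equation}

To see this, write $\tau_{\beta_S}+r\sigma_x=\tau_{\beta_S}^{1/2}(1+\lambda\sigma_x)\tau_{\beta_S}^{1/2}$ with $\lambda=rZ_{\beta_S}$. Evaluating $\rho_0$ on a product of $N/2-J$ singlets and a Dicke state gives $P_0(J,M)=d_Je^{-\beta_SM}k_J(M)/Z_{\beta_S}^N$, where
\begin{equation}
k_J(M)=(1-\lambda^2)^{N/2-J}\sum_{l\ge0}\binom{J+M}{l}\binom{J-M}{l}\lambda^{2l}.
\end{equation}
The product of binomials equals $\prod_{j=0}^{l-1}[(J-j)^2-M^2]/l!^2$ for $l\le J-|M|$ and vanishes otherwise. Hence $k_J$ is even and non-increasing in $|M|$.

Put $\tilde p(Q)=e^{-(\beta_S-\beta)Q/2}p(Q)$, where $p(Q)=\sum_{J,M}P_0(J,M)\mu_J(M+Q)$. Label each transition by the midpoint $y$ of its two energies and pair $y$ with $-y$. This gives
\begin{equation}
\tilde p(-Q)-\tilde p(Q)=\sum_J\frac{2d_J}{Z_{\beta_S}^N\chi_J(\beta)}\sum_{0<y\le J-Q/2}\sinh[(\beta+\beta_S)y]\left[k_J\!\left(y-\tfrac Q2\right)-k_J\!\left(y+\tfrac Q2\right)\right].
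\end{equation}
All terms are non-negative, and the one with $J=N/2$ and $y=(N-Q)/2$ is positive. This proves the claim.

\subsection{Entropy production and its dynamics}

We now average Eq.~\eqref{eq:XFT}, taking $\eta$ small and below $\min\{m_S,m_B\}/2$. By Eq.~\eqref{eq:main},
\begin{equation}
P_t(J,M)\le N^C\,\frac{D_Je^{\beta_tJ}}{Z_{\beta_t}^N}\,e^{-\beta(J+M)}\qquad(2J\ge\eta N),
\end{equation}
which is a binomial weight in $J$ times a geometric one in $J+M$. Hoeffding's inequality then places $E_f$ within $O(\sqrt{N\ln N})$ of $-Nm_t/2$, and likewise $E_i$ around $-Nm_S/2$, except with probability $O(1/N)$. The exceptional outcomes contribute $O(1)$ to the average, because $\Sigma^\EPM_{if}=O(N)$ by Eq.~\eqref{eq:crude}. Since $g_\theta$ is Lipschitz, under the conditions of Result 2 we obtain
\begin{equation}
\begin{aligned}
\langle\Sigma^\EPM\rangle&=N\varsigma(\beta_t)+O(\sqrt{N\ln N}),\\
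\varsigma(x)&=\frac12(x-\beta_S)[m(x)-m_S]-
\begin{cases}0,&x\le\beta+\beta_S,\\ S(\tau_{\beta_S}\|\tau_{x-\beta}),&x>\beta+\beta_S,\end{cases}
\end{aligned}
\label{eq:EP}
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy. The function $\varsigma$ vanishes at $\beta_S$, and
\begin{equation}
\varsigma'(x)=\frac12\Big[m(x)-\max\{m_S,m(x-\beta)\}\Big]+\frac14(x-\beta_S)\left[1-m(x)^2\right]
\end{equation}
has the sign of $x-\beta_S$. Three consequences follow.

First, the plateau entropy production per qubit, $\varsigma(\beta_*)$, is zero without coherence and strictly increasing in $r$, for all $\beta$ and $\beta_S$. The reduction by coherence reported for two qubits~\cite{Artini} is thus reversed in large systems.

Second, $\varsigma''$ jumps by $-(1-m_S^2)/4$ at $x=\beta+\beta_S$. On the plateau this happens at the critical coherence
\begin{equation}
r_c=\frac12\sqrt{m(\beta+\beta_S)^2-m_S^2},
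\end{equation}
where the typical initial energy leaves the range of Eq.~\eqref{eq:eff}. For the values $\beta=\ln9$ and $\beta_S=3\beta/2$ of Ref.~\cite{Artini}, $r_c\simeq0.174$, while the largest allowed coherence is $1/Z_{\beta_S}\simeq0.186$.

Third, let $\beta_S>\beta$ and $r>0$. Then $\beta_t$ crosses $\beta_S$ at
\begin{equation}
t_\times=\frac1{\epsilon\gamma}\ln\frac{m_*-m_B}{m_S-m_B},
\end{equation}
which exceeds $t_0$ for small $\epsilon>0$. The entropy production per qubit falls from its plateau value to zero at $t_\times$, and only then rises to its thermal value $\varsigma(\beta)$. For large $N$ its rate must therefore take negative values, unlike the two-qubit behavior described in Ref.~\cite{Artini}. This does not conflict with the second law. The average $\langle\Sigma^\EPM\rangle$ is the symmetrized relative entropy between the initial and final populations, and it differs from Spohn's entropy production~\cite{Spohn}, which is monotonic.

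\section{Conclusions}
\label{sec:concl}

We have derived the EPM heat-exchange fluctuation theorem for any number of qubits in a spatially correlated bath. Coherence enters through a single inverse temperature, which relaxes to that of the bath according to Eq.~\eqref{eq:drift}. In large systems it produces an extensive correction to the XFT, raises the plateau entropy production, and makes it non-analytic.

Result 2 assumes identical mixed qubits and equal correlations between all pairs, and we have not optimized its constants. It does not cover weakly correlated baths, outcomes with $|E|=o(N)$, or times beyond $s_0/\epsilon$ when $\beta_*\le\beta$. These cases remain open.

\appendix
\section{Proof of the main estimate}

We bound $h_t$ between explicit super- and subsolutions of $\partial_th=Lh$. Correcting a slow trial function by a function of the fast variable is the perturbed test function idea of averaging theory~\cite{FengKurtz}. The standard facts on reversible chains that we use can be found in Ref.~\cite{Levin}.

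\subsection{Rates and conventions}

Put $u=J+M$, $v=J-M$ and $n=u+v=2J$. Collective emission takes $(u,v)$ to $(u-1,v+1)$ at rate $bu(v+1)$. Local emission has three channels~\cite{Chase,Shammah},
\begin{equation}
\begin{aligned}
(u,v)&\to(u-1,v+1)&&\text{at rate}\quad b\,\frac{(N+2)\,u(v+1)}{n(n+2)},\\
(u,v)&\to(u-2,v)&&\text{at rate}\quad b\,\frac{(N+n+2)\,u(u-1)}{2n(n+1)},\\
(u,v)&\to(u,v+2)&&\text{at rate}\quad b\,\frac{(N-n)(v+1)(v+2)}{2(n+1)(n+2)},
\end{aligned}
\end{equation}
the first two being absent at $n=0$. Absorption follows from $u\leftrightarrow v$ and $b\to a$. The total local rate is $b(N/2+M)+a(N/2-M)\le bN$. Adding emission and absorption, the local rates $W_\pm$ for $J\to J\pm1$ satisfy
\begin{equation}
\left|W_+-b\left(\tfrac N2-J\right)\right|+\left|W_--a\left(\tfrac N2+J\right)\right|\le CN\frac{u+1}{n+1}.
\label{eq:W}
\end{equation}

Throughout, $C$ and $c$ are positive constants that depend only on $a,b,\beta_S,r,\eta$ and may change between lines. Numbered constants are fixed. Since $\rho_0$ is a product of full-rank states and $e^{tL}$ is stochastic, there is $C_0\ge1$ with
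\begin{equation}
e^{-C_0N}\le h_t,\ \phi_t\le e^{C_0N}.
\label{eq:crude}
\end{equation}
This settles any bounded range of $N$, so we take $N$ large. We also take $\epsilon\le1/2$ small enough, independently of $N$.

Decreasing $\eta$ only strengthens Eq.~\eqref{eq:main}, so we assume $4\eta\le\min\{m_*,m(\beta/2)\}$. Fix $0<\nu\le\eta/4$, requiring also $\beta\nu\le\theta_0\eta/4$ if $\theta_0>0$. We call $\calB=\{n\ge\nu N\}$ the bulk. Define
\begin{equation}
\Lambda_\theta=b\left(\tfrac N2-J\right)(e^\theta-1)+a\left(\tfrac N2+J\right)(e^{-\theta}-1)
=(e^\theta-1)(b+ae^{-\theta})\left[\tfrac N2m(\beta+\theta)-J\right].
\end{equation}
Eq.~\eqref{eq:drift} gives $\dot\theta_t=-\epsilon(e^{\theta_t}-1)(b+ae^{-\theta_t})$, and hence
\begin{equation}
\partial_t\ln\phi_t=\dot\theta_t\left(J-\tfrac N2m_t\right)=\epsilon\Lambda_{\theta_t},\qquad|\partial_t\ln\phi_t|\le C\epsilon N.
\label{eq:dphi}
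\end{equation}
Finally, $1\le e^{-xJ}\chi_J(x)\le(1-e^{-x})^{-1}$ implies $\mu_J\ge ce^{-\beta u}$. Together with Eq.~\eqref{eq:GGE}, it gives
\begin{equation}
c\,\phi_0\le\bar h\le C\phi_0,\qquad h_0\le C\phi_0e^{\beta u}.
\label{eq:h0}
\end{equation}

\subsection{Trial functions}

Let $R_v=\sum_{k=1}^v1/k$ and $f^\pm=e^{\theta J\mp\kappa R_v}$, with $|\theta|\le\max\{|\theta_0|,\beta\}$ and $0\le\kappa\le(b-a)/(2\gamma)$. Collective emission changes $R_v$ by $1/(v+1)$, and collective absorption changes it by $-1/v$. Using $x\le e^x-1\le x+x^2$ for $|x|\le1$, we find
\begin{equation}
\pm\frac{L_cf^\pm}{f^\pm}\le\kappa[a(u+1)-bu]+\kappa^2[a(u+1)+bu]\le\kappa\left[2a-\tfrac12(b-a)u\right].
\end{equation}
A local jump changes $R_v$ by at most $5/(v+1)$, and $N/(v+1)\le(u+1)/\nu$ in the bulk. With Eq.~\eqref{eq:W}, this gives
\begin{equation}
\left|\frac{L_lf^\pm}{f^\pm}-\Lambda_\theta\right|\le C_1(|\theta|+\kappa)\times
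\begin{cases}u+1&\text{in }\calB,\\ N&\text{in }\calB^c.\end{cases}
\end{equation}
Set $K=8C_1/(b-a)$. If $\epsilon\le1/K$ and $\kappa\ge K\epsilon|\theta|$, then $\epsilon C_1(|\theta|+\kappa)\le\kappa(b-a)/4$. As $\alpha\ge1/2$, the collective term absorbs the local one proportional to $u$, leaving
\begin{equation}
\pm\left(\frac{Lf^\pm}{f^\pm}-\epsilon\Lambda_\theta\right)\le b\kappa\left(2+N\ind_{\calB^c}\right).
\label{eq:key}
\end{equation}

Since $|\theta_t|\le C|m_t-m_B|$, we can choose $\kappa_t=C_2\epsilon|m_t-m_B|\ge K\epsilon|\theta_t|$. Define
\begin{equation}
F^\pm_t=\phi_te^{\pm U_t},\qquad U_t=\kappa_0R_N-\kappa_tR_v+2b\int_0^t\kappa_s\,ds .
\end{equation}
Because $\kappa_t=\kappa_0e^{-\epsilon\gamma t}$ with $\kappa_0=O(\epsilon)$, we have $0\le U_t\le C\ln N$ at all times, and $\partial_tU_t\ge2b\kappa_t$. Eqs.~\eqref{eq:dphi} and \eqref{eq:key} then yield
\begin{equation}
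\pm(L-\partial_t)F^\pm_t\le b\kappa_tN\,\ind_{\calB^c}F^\pm_t .
\label{eq:F}
\end{equation}

\subsection{The initial transient}

The ratio $h_0/\phi_0$ can be exponentially large or small in $N$, so the early dynamics needs a separate treatment.

\emph{Lower bound.} In a bulk sector, $\alpha L_c$ generates a birth--death chain in $u$ with stationary law $\mu(u)\propto e^{-\beta u}$. Its mean passage time from $u$ to $u-1$ is $\sum_{k\ge u}\mu(k)/[\mu(u)\alpha bu(v+1)]$. The mean time to reach $u=0$ from any point is thus at most
\begin{equation}
\sum_{u=1}^n\frac1{\alpha(b-a)u(n-u+1)}=\frac{2R_n}{\alpha(b-a)(n+1)}\le\frac{t_1}4,\qquad t_1:=\frac{16R_N}{(b-a)\nu N}.
\end{equation}
Let $T=e^{t_1\alpha L_c/2}$. By Markov's inequality the chain visits $0$ before $t_1/2$ with probability at least $1/2$. By reversibility, a chain started at $0$ is found there at any time with probability at least $\mu(0)$. Hence $T(u,0)\ge\mu(0)/2$, and
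\begin{equation}
T^2(u,u')\ge T(u,0)\,T(u',0)\,\frac{\mu(u')}{\mu(0)}\ge c\,\mu(u').
\end{equation}
The matrix $L_l+bN$ has non-negative entries, so $e^{t_1L}\ge e^{-\epsilon bNt_1}T^2$ entrywise. With Eq.~\eqref{eq:h0} we obtain
\begin{equation}
h_{t_1+t}\ge N^{-C}\tilde h_t,\qquad\tilde h_t:=e^{tL}(\phi_0\ind_\calB).
\label{eq:lower}
\end{equation}
By Eq.~\eqref{eq:dphi}, a time shift by $t_1$ changes $\ln\phi_t$ by $O(\ln N)$, and $t_1\to0$ as $N\to\infty$. For the lower bound in Eq.~\eqref{eq:main} it thus suffices to prove $\tilde h_t\ge N^{-C}\phi_t$ for $n\ge\eta N$.

\emph{Upper bound.} Let $Y=\phi_0e^{\beta u}/[(u+1)(u+2)]$, so that $h_0\le CN^2Y$. Direct substitution gives
\begin{equation}
\frac{L_cY}{Y}\le-(b-a)n+\frac{4bv}{u+3}+2a,
\end{equation}
with equality for $u\ge1$. Local jumps change $\ln Y$ by a bounded amount, so $L_lY\le CNY$. Set $c_1=(b-a)\nu/16$. For small $\epsilon$ and large $N$, we get $LY\le-2c_1NY$ at all bulk points with $u\ge8b/(b-a)$, and $LY\le CNY$ everywhere. Therefore
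\begin{equation}
(L-\partial_t)\left(e^{-2c_1Nt}Y\right)\le CNe^{-2c_1Nt}\phi_0\left(\ind_\calB+e^{\beta\nu N}\ind_{\calB^c}\right).
\end{equation}
For small $\epsilon$, Eq.~\eqref{eq:dphi} gives $\phi_0\le e^{c_1Nt}\phi_t$, so the bulk term is at most $CNe^{-c_1Nt}F_t^+$. For large enough $C_3$, the function
\begin{equation}
\Psi_t=e^{-2c_1Nt}Y+C_3\left(1-e^{-c_1Nt}\right)F^+_t
\end{equation}
then satisfies
\begin{equation}
(L-\partial_t)\Psi_t\le CN\left(e^{-2c_1Nt}e^{\beta\nu N}\phi_0+\kappa_tF_t^+\right)\ind_{\calB^c}.
\label{eq:Psi}
\end{equation}
Moreover $h_0\le CN^2\Psi_0$, and $\Psi_t\le N^C\phi_t$ for $t\ge t_0:=\beta/c_1$. It remains to control the sectors outside the bulk.

\subsection{Case (a)}

Let $X_s$ be the chain generated by $L$, started at a point with $n\ge\eta N$. To leave $\calB$ it needs at least $\eta N/4$ local jumps. Their number up to time $t$ is dominated by a Poisson variable of mean $\epsilon bNt$. For small enough $s_0$, the exit probability thus obeys
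\begin{equation}
p_{\rm exit}\le(4ebs_0/\eta)^{\eta N/4}\le e^{-3C_0N}.
\end{equation}
Until the exit, $h_{t-s}(X_s)$ is a martingale, $\Psi_{t-s}(X_s)$ is a non-negative supermartingale, and $F^-_{t-s}(X_s)$ is a submartingale. Optional stopping and Eq.~\eqref{eq:crude} give
\begin{equation}
h_t\le CN^2\Psi_t+e^{C_0N}p_{\rm exit},\qquad\tilde h_t\ge F^-_t-e^{C_0N}p_{\rm exit}.
\end{equation}
Since $e^{C_0N}p_{\rm exit}\le e^{-C_0N}\phi_t$, Eq.~\eqref{eq:main} follows.

The initial weight of sector $J$ is at most $CD_Je^{\beta_*J}/Z_{\beta_*}^N$, so $n<2\eta N$ is initially exponentially unlikely. Passing from $n\ge2\eta N$ to $n<\eta N$ is exponentially unlikely by the same Poisson bound. This proves the claim on the remaining sectors.

\subsection{Case (b)}

Now $\theta_t>0$. We extend $\phi_t$ to real $J$ and put $\zeta_t=\phi_t(\nu N/2)$, so that $\phi_t\le\zeta_t$ outside the bulk. Since $|\dot\theta_t|\ge2\epsilon\gamma(m_t-m_B)$ and $\nu<m_B$, Eq.~\eqref{eq:dphi} gives
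\begin{equation}
(L-\partial_t)\zeta_t=-\dot\zeta_t\le-c\,\kappa_tN\zeta_t .
\label{eq:zeta}
\end{equation}

\emph{Upper bound.} By Eqs.~\eqref{eq:Psi} and \eqref{eq:zeta}, for large enough $C$ the function
\begin{equation}
\hat\Psi_t=\Psi_t+N^C\zeta_t+C\left(1-e^{-2c_1Nt}\right)e^{\beta\nu N}\zeta_0
\end{equation}
satisfies $(L-\partial_t)\hat\Psi_t\le0$ everywhere. Hence $h_t\le CN^2\hat\Psi_t$. Our choice of $\nu$ and Eq.~\eqref{eq:dphi} give $e^{\beta\nu N}\zeta_0\le\phi_0(\eta N/2)\le\phi_t(\eta N/2)$. For $t\ge t_0$ we conclude that
\begin{equation}
h_t(J,M)\le N^C\phi_t\big(\max\{J,\eta N/2\}\big)
\end{equation}
at all points. As $\eta<m_B$, we also have $\phi_t(\eta N/2)\le1$. The sectors $n<\eta N$ therefore have probability at most $N^C\pi(n<\eta N)\le e^{-cN}$.

\emph{Lower bound.} By Eqs.~\eqref{eq:F} and \eqref{eq:zeta}, for large enough $C\ge1$ we have $(L-\partial_t)(F_t^--C\zeta_t)\ge0$ everywhere, and $F_0^--C\zeta_0\le\phi_0\ind_\calB$. For $n\ge\eta N/2$ it follows that
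\begin{equation}
\tilde h_t\ge F^-_t-C\zeta_t\ge\phi_t\left(N^{-C}-Ce^{-\eta N\theta_t/8}\right).
\end{equation}
This gives the required bound as long as $N\theta_t\ge C_4\ln N$, with $C_4$ large enough.

If $\epsilon>0$, let $t_2$ be the time at which $N\theta_t=C_4\ln N$. For $t\ge t_2$ we have $|\ln\phi_t|\le C_4\ln N$. Hence $\tilde h_{t_2}\ge N^{-C}$ on $n\ge\eta N/2$, and it suffices to show that
\begin{equation}
{\rm Prob}\left[n(X_s)\ge\eta N/2\right]\ge\tfrac12\qquad\text{for all }s\ge0,\text{ if }n(X_0)\ge\eta N .
\label{eq:stay}
\end{equation}

Apply Eq.~\eqref{eq:key} with $\theta=-\beta/2$ and $\kappa=K\epsilon\beta/2$ to
\begin{equation}
V=\exp\left[-\tfrac\beta2\left(J-\tfrac{\eta N}4\right)+\kappa(R_N-R_v)\right].
\end{equation}
We have $V\ge1$ for $n<\eta N/2$ and $V\le e^{-cN}$ for $n\ge\eta N$. Since $\Lambda_{-\beta/2}=(b-a)[J-\frac N2m(\beta/2)]$, we get $LV\le0$ for $\eta N/2\le n\le\eta N$ and $LV\le\epsilon e^{-cN}$ for $n\ge\eta N$. By Dynkin's formula, the chain reaches $n<\eta N/2$ before time $s$ with probability at most $(1+\epsilon s)e^{-cN}$. This proves Eq.~\eqref{eq:stay} for $\epsilon s\le N^2$.

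For later times we use the spectral gap. The single-qubit dissipator has eigenvalues $0,-\gamma/2,-\gamma/2,-\gamma$, so $L_l$ has a simple zero eigenvalue and a gap of at least $\gamma/2$. Both $L_c$ and $L_l$ are self-adjoint and non-positive in $\ell^2(\pi)$, so the gap of $L$ is at least $\epsilon\gamma/2$. For $\epsilon s>N^2$, the law of $X_s$ then differs from $\pi$ by at most $e^{-\gamma N^2/2}/\min\pi\le e^{CN-\gamma N^2/2}$ in total variation. As $\pi(n\ge\eta N/2)\to1$, Eq.~\eqref{eq:stay} holds here too. This completes the proof.

\end{document}
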